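\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}

\title{Ferromagnetic Exchange for Coulomb Electrons\\ in a Constant Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ electrons in the plane, with weak Coulomb repulsion, $N$ well-separated radial wells and a constant magnetic field. The Hamiltonian does not act on spin. We show that its low spectrum is that of a Heisenberg model, whose coupling changes sign at an explicit threshold. For two wells this gives the singlet--triplet crossing predicted for double quantum dots. For any connected finite cluster it gives ground states of maximal spin. The main step is a bound on the exchange terms of all higher orders in the interaction, obtained by rotating the many-electron wave function through an imaginary angle.
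\end{abstract}

\section{Introduction}

Two electrons shared by two identical wells form a spin singlet or a spin triplet. The difference $J=E_{\rm triplet}-E_{\rm singlet}$ is the \emph{exchange energy}. Without a magnetic field the spatial ground state is positive, hence symmetric, and so $J>0$. Heisenberg's explanation of ferromagnetism \cite{Hei} calls for the opposite sign, which he attributed to a Coulomb exchange integral. Approximations built on this integral can mislead: for the hydrogen molecule, the Heitler--London formula gives the wrong sign at large distances \cite{Her}.

Burkard, Loss and DiVincenzo \cite{BLD} predicted that a perpendicular magnetic field reverses the sign of $J$ in a double quantum dot. They used the Heitler--London and Hund--Mulliken approximations, and numerical work supports the prediction \cite{HD}. For distant wells, however, the terms that these approximations discard are exponentially larger than $J$, and positivity of the ground state is no longer available.

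\medskip
\noindent\emph{Question: Does the Schr\"odinger equation with Coulomb repulsion produce ferromagnetic exchange between separated wells in a magnetic field, and where does the sign change?}
\medskip

We answer this for weak repulsion and any number of wells. Fix a set $\Lambda\subset\RR^2$ of $N\ge2$ points with minimal distance $1$. Join two points by an edge $\langle ij\rangle$ if their distance is $1$. Place wells at $z_j=dj$, $j\in\Lambda$. With $P=-i\nabla$ and $Ax=\frac12(-x_2,x_1)$, set
\[
h_d=(P-Ax)^2+\sum_{j\in\Lambda}v_j,\qquad v_j(x)=v(x-z_j).
\]
The Hamiltonian, defined by its quadratic form on $\bigwedge^N L^2(\RR^2;\CC^2)$, is
\begin{equation}\label{H}
H=H_0+\ep W,\qquad H_0=\sum_{n=1}^N h_d(x_n),\qquad W=\sum_{n<n'}\frac1{|x_n-x_{n'}|}.
\end{equation}
There is no Zeeman term, so $H$ commutes with all spin rotations.

\begin{assumption}\label{ass}
The well $v\le0$ is bounded, radial, not identically zero, and supported in $|x|\le a$. The ground state of $h=(P-Ax)^2+v$ is simple and radial.
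\end{assumption}

The last condition holds, for example, if $v$ is radially nondecreasing \cite{AHS,GS}. Let $\vf>0$ be the normalized ground state. Its energy $e$ lies below the lowest Landau level $1$. Define
\[
\alpha=\frac{1-e}2,\qquad U=\iint\frac{\vf(x)^2\vf(y)^2}{|x-y|}\,dx\,dy,
\]
\begin{equation}\label{ec}
\ep_c(d)=\frac{\sqrt{8/U}}{2^{5\alpha}\,\Gamma(\alpha)}\;d^{2\alpha+1/2}\,e^{-d^2/8}.
\end{equation}

\begin{rem}[Other field strengths]
Rescaling turns a field $b>0$ into a unit field. It replaces $v$, $d$, $\ep$ by $b^{-1}v(\cdot/\sqrt b)$, $\sqrt b\,d$, $\ep/\sqrt b$. The results below therefore apply to every field, however weak, for which Assumption \ref{ass} holds.
\end{rem}

\begin{thm}[Spin of the ground state]\label{thm-spin}
Let Assumption \ref{ass} hold and let the graph $\Lambda$ be connected. There is $C_\star=C_\star(v,\Lambda)$ such that, for every $\delta\in(0,1)$ and all sufficiently large $d$:
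\begin{enumerate}
\item[(a)] If $(1+\delta)\ep_c(d)\le\ep\le d^{-C_\star}$, the ground states of $H$ form a single multiplet of maximal spin $N/2$.
\item[(b)] If $e^{-d^2/5}\le\ep\le(1-\delta)\ep_c(d)$, and $\Lambda$ is bipartite with parts of sizes $N_1,N_2$, they form a single multiplet of spin $|N_1-N_2|/2$.
\end{enumerate}
\end{thm}

In particular, fix a small $\ep$ and pull two wells apart. The ground state changes from a singlet to a triplet at
\[
d^2=8\log(1/\ep)+(8\alpha+2)\log\log(1/\ep)+O(1),
\]
and it remains a triplet at least until $d=\ep^{-1/C_\star}$.

Rigorous work on magnetic tunneling has concentrated on one electron. Fefferman, Shapiro and Weinstein \cite{FSW} proved a lower bound on the hopping coefficient between radial wells. Helffer and Kachmar \cite{HK} and Morin \cite{Mor} sharpened it to asymptotic formulas, and Shapiro and Weinstein \cite{SW} derived tight-binding models from it. For non-radial wells, tunneling can vanish \cite{BFG}, although lower bounds hold for most separations \cite{FKSW}. For interacting electrons, Lieb and Mattis \cite{LM1} excluded ferromagnetism in one dimension, and the classical rigorous examples of saturated ferromagnetism are Hubbard models on special lattices or at special fillings \cite{Tas}. Singlet--triplet crossings in a single parabolic dot, which come from changes of angular momentum, were found in \cite{WMC}. We know of no earlier rigorous determination of the exchange energy between separated wells in a magnetic field.

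Theorem \ref{thm-spin} follows from a description of the entire low spectrum. Let $\vf_j(x)=e^{ix\cdot Az_j}\vf(x-z_j)$ be the magnetic translates of $\vf$. For $\ell=|z_i-z_j|>0$, define the \emph{hopping} and \emph{exchange coefficients}
\[
t(\ell)=|\ip{\vf_i}{v_i\vf_j}|,\qquad
K(\ell)=\iint\frac{(\vf_i\overline{\vf_j})(x)\,(\overline{\vf_i}\vf_j)(y)}{|x-y|}\,dx\,dy .
\]
Write $t=t(d)$, $K=K(d)$ and $\cJ=t^2/\ep+\ep K$.

\begin{thm}[Reduction to the Heisenberg model]\label{thm-heis}
Let Assumption \ref{ass} hold. There is $C_\star=C_\star(v,\Lambda)$ such that the following holds as $d\to\infty$, uniformly for
\begin{equation}\label{range}
e^{-d^2/5}\le\ep\le d^{-C_\star}.
\end{equation}
The lowest $2^N$ eigenvalues of $H$ are $E_\star+\omega_k+o(\cJ)$. Here $E_\star$ does not depend on $k$, and the $\omega_k$ are the eigenvalues of
\begin{equation}\label{heis}
H_{\rm spin}=J\sum_{\langle ij\rangle}\Big(\mathbf S_i\cdot\mathbf S_j-\frac14\Big)
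\quad\text{on }\bigotimes_{j\in\Lambda}\CC^2,\qquad J=\frac{4t^2}{\ep U}-2\ep K .
\end{equation}
The correspondence respects total spin.
\end{thm}

The two terms of $J$ are Anderson's superexchange \cite{And} and Heisenberg's direct exchange. They are compared by the next result, in which $c_0>0$ is the constant of \eqref{out} below.

\begin{thm}[Hopping and exchange coefficients]\label{thm-coef}
As $\ell\to\infty$,
\[
t(\ell)\sim4\pi c_0\,\vf(\ell),\qquad K(\ell)\sim\frac{4\pi^2}{\ell}\,\vf(\ell/2)^4 .
\]
Consequently $2t^2/(KU)\sim\ep_c(d)^2$.
\end{thm}

The formula for $t$ is in substance known from \cite{FSW,HK,Mor}; we include the short proof for our regime. Because $\vf$ has a Gaussian tail, $K$ has the same exponential size $e^{-d^2/4}$ as $t$, rather than that of $t^2$. This is why direct exchange can win.

The difficulty is to show that higher orders in $\ep$ do not change the outcome. They are oscillatory integrals. Taking absolute values in the second-order term yields only about $\ep^2e^{-d^2/6}$, which swamps $\ep K$ in most of the range \eqref{range}. The key idea of \cite{FSW} is that such magnetic oscillations can be removed by shifting the polar angle into the complex plane. There the shift is applied to an explicit one-electron integral. We apply it to the correlated $N$-electron wave function, with a shift that depends on the distance from the equilibrium configuration. The Coulomb potential tolerates this shift until two electrons collide, and that is exactly far enough to reach the exponent $d^2/4$.

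\subsection{Remarks on the range of parameters}

The lower bound in \eqref{range} ensures that $t\ll\ep$, so that each well holds one electron. The upper bound is used to control the higher-order terms. We do not treat $d\to\infty$ at fixed $\ep$. Our constants depend on $\Lambda$, so we make no claim about the thermodynamic limit.

\subsection{Consequences for tight-binding models}

The Hubbard model with hopping $t$ and repulsion $\ep U$ predicts $J=4t^2/(\ep U)$. Within \eqref{range}, this is asymptotically correct if and only if $\ep/\ep_c(d)\to0$. Above the threshold it has the wrong sign. Thus a tight-binding reduction that is valid for one electron can fail to describe the spins once the Coulomb interaction is added.

\subsection{Outline of the paper}

Section \ref{s-one} treats one electron. Section \ref{s-orb} introduces the orbital subspace and outlines the argument, which is carried out in Section \ref{s-proof}. Section \ref{s-coef} proves Theorem \ref{thm-coef}. Section \ref{s-rot} contains the imaginary rotation estimate, and Appendix \ref{s-app} uses it to bound the higher-order terms.

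\subsection{Notation and conventions}

\begin{enumerate}
\item Constants depend only on $v$ and $\Lambda$, and $d$ is large. We write $O_*(q)$ for a quantity bounded by $d^Cq$ for some constant $C$.
\item $\zeta=e^{-d^2/8}$ and $\eta=e^{-(d-2a)^2/4}$.
\item For one or for $N$ particles, $\fh_1$ is the magnetic form domain, with $\|u\|_{\fh_1}^2=\|(P-Ax)u\|^2+\|u\|^2$. Its dual is $\fh_{-1}$. By the diamagnetic inequality, $W:\fh_1\to\fh_{-1}$ is bounded.
\item $(f,g)_C=\iint\overline{f(x)}g(y)|x-y|^{-1}dx\,dy=(2\pi)^{-1}\int\overline{\hat f}\hat g\,|k|^{-1}dk$, with norm $\|\cdot\|_C$. The Hardy--Littlewood--Sobolev and Sobolev inequalities give
\[
\|f\|_C\le C\|f\|_{L^{4/3}},\qquad\|\overline uu'\|_C\le C\|u\|_{\fh_1}\|u'\|_{\fh_1}.
\]
\item $e+2\gamma=\inf(\operatorname{spec}h\setminus\{e\})$, so that $e<e+2\gamma\le1$.
\end{enumerate}

\section{The single-well ground state and the lowest band}\label{s-one}

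\subsection{The ground state outside the well}

For $r>a$ the radial equation reduces to Kummer's equation. As in \cite[Section 2]{FSW}, the decaying solution is a superposition of Gaussians:
\begin{equation}\label{out}
\vf(r)=e^{-r^2/4}\psi(r),\qquad\psi(r)=c_0\int_0^\infty e^{-sr^2/2}s^{\alpha-1}(1+s)^{-\alpha}\,ds .
\end{equation}
Hence, as $r\to\infty$,
\begin{equation}\label{tail}
\psi(r)\sim\kappa r^{-2\alpha},\qquad\psi^{(k)}(r)=O(r^{-2\alpha-k}),\qquad\kappa=2^\alpha\Gamma(\alpha)c_0 .
\end{equation}
Since $\vf\in C^1$, we have $\vf\le Ce^{-r^2/4}$ and $|(P-Ax)\vf|\le C(1+r)e^{-r^2/4}$ everywhere.

\subsection{An orthonormal basis of the lowest band}

\begin{lem}\label{band}
The spectrum of $h_d$ below $e+\gamma$ consists of $N$ eigenvalues $e+O(\eta)$. The range of their spectral projection $\pi_d$ has an orthonormal basis $(w_j)_{j\in\Lambda}$ with
\[
\|w_j-\vf_j\|_{\fh_1}=O(\eta),\qquad\ip{w_i}{h_dw_j}=\ip{\vf_i}{v_i\vf_j}+O(\eta^2)\quad(i\ne j).
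\]
\end{lem}

\begin{proof}
We have $(h_d-e)\vf_j=\sum_{l\ne j}v_l\vf_j=O(\eta)$. With $h_L=(P-Ax)^2$, we also have $\vf_j=(h_L-e)^{-1}|v_j|\vf_j$. By Mehler's formula, the kernel of $(h_L-e)^{-2}$ is bounded by
\[
\int_0^\infty\frac{s\,e^{se}}{4\pi\sinh s}\,e^{-\frac14\coth s\,|x-y|^2}ds\le Ce^{-|x-y|^2/4}.
\]
Therefore $\ip{\vf_i}{\vf_j}=O(\eta)$ for $i\ne j$.

Take a quadratic partition of unity with gradients $O(1/d)$. It consists of functions $\vartheta_j$, supported within $d/3$ of $z_j$, and one function vanishing on all the wells. The IMS formula gives $h_d\ge e+2\gamma-Cd^{-2}$ on the orthogonal complement of the $N$ vectors $\vartheta_j\vf_j$. Together with the quasimodes $\vf_j$, this proves the first assertion, and it gives $\|(1-\pi_d)\vf_j\|_{\fh_1}=O(\eta)$.

Let $(w_j)$ be the symmetric orthonormalization of $(\pi_d\vf_j)$, whose Gram matrix is $1+O(\eta)$. Passing from $\vf_j$ to $w_j$ changes the matrix of $h_d-e$ by $O(\eta^2)$. Finally, the terms $\ip{\vf_i}{v_l\vf_j}$ with $l\ne i,j$ are $O(\eta^2)$.
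\end{proof}

\section{The orbital subspace and outline of the proof of Theorem \ref{thm-heis}}\label{s-orb}

\subsection{The orbital subspace}

We first let $H$ act on all of $L^2(\RR^{2N})$, and add spin and antisymmetry at the end. An \emph{assignment} is a map $\sigma:\{1,\dots,N\}\to\Lambda$. Put
\[
w_\sigma=\bigotimes_nw_{\sigma(n)},\qquad\vf_\sigma=\bigotimes_n\vf_{\sigma(n)},\qquad\Pi=\pi_d^{\otimes N},\qquad Q=1-\Pi .
\]
The $w_\sigma$ form an orthonormal basis of $\operatorname{Ran}\Pi$. Let $\cS$ be the set of bijective assignments and $\cD$ the set of all others. We use the same letters for their spans.

Let $|E-Ne|\le\gamma/2$. By Lemma \ref{band} and $W\ge0$, we have $\ip u{(H-E)u}\ge c\|u\|_{\fh_1}^2$ on $\operatorname{Ran}Q$. Thus
\[
\cG=Q\big(Q(H-E)Q\big)^{-1}Q:\ \fh_{-1}\to\fh_1
\]
is uniformly bounded. So are $B(E)=\Pi W\cG W\Pi$ and its $E$-derivative $\Pi W\cG^2W\Pi$. The operator $\ep^2B(E)$ contains all higher orders in the interaction.

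\begin{prop}\label{prop-B}
There is $C_0$ such that for $0\le\ep\le d^{-C_0}$, $|E-Ne|\le\gamma/2$ and $\sigma\in\cS$,
\[
\ip{w_\tau}{B(E)w_\sigma}=
\begin{cases}O_*(\zeta),&\tau\in\cD,\\ O_*(\zeta^2),&\tau\in\cS,\ \tau\ne\sigma.\end{cases}
\]
\end{prop}

We also need the first-order terms. Write $\rho_{ij}=\overline{w_i}w_j$.

\begin{prop}\label{prop-W}
For $i\ne j$, we have $\|\rho_{ij}\|_C^2=K+o(K)$ if $\langle ij\rangle$ is an edge, and $\|\rho_{ij}\|_C^2=o(K)$ otherwise. Moreover, $\ip{w_\tau}{Ww_\sigma}=o(\sqrt K)$ for any two distinct assignments.
\end{prop}

These are proved in Appendix \ref{s-app} and Section \ref{s-coef}, respectively.

\subsection{Strategy}

\begin{itemize}
\item[] Step 1: Eliminate $\operatorname{Ran}Q$ by a Schur complement.
\item[] Step 2: Expand the resulting matrix in the blocks $\cS$ and $\cD$.
\item[] Step 3: Eliminate $\cD$, impose antisymmetry and count eigenvalues.
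\end{itemize}

\section{Proof of Theorems \ref{thm-heis} and \ref{thm-spin}}\label{s-proof}

By Theorem \ref{thm-coef} and \eqref{tail}, $K$ is comparable to $d^{-8\alpha-1}\zeta^2$. We can therefore fix $C_\star\ge C_0$ so large that, for $\ep\le d^{-C_\star}$, the two bounds of Proposition \ref{prop-B} give
\begin{equation}\label{small}
\ep^2O_*(\zeta)=o(\ep\sqrt K),\qquad\ep^2O_*(\zeta^2)=o(\ep K).
\end{equation}
In the range \eqref{range} we also have $\eta=o(\ep)$, $\cJ=o(\ep)$ and $\eta^2=o(t)$.

\subsection{Step 1: Reduction to the orbital subspace}

Since $\Pi$ commutes with $H_0$, the Schur complement of $H-E$ is
\[
M(E)=\Pi(H_0-E)\Pi+\ep\,\Pi W\Pi-\ep^2B(E).
\]
The eliminated block is positive definite. By completing the square, the spectral subspace of $H$ below $E$ has the same dimension as the negative spectral subspace of $M(E)$. All our operators commute with relabelings of the electrons. So this count remains valid after adding spin and restricting to antisymmetric states of given total spin.

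\subsection{Step 2: Expansion of $M(E)$}

We introduce three operators.
\begin{itemize}
\item $\cP_{ij}$ acts on $\cS$ by interchanging the electrons at sites $i$ and $j$.
\item $\mathcal N\ge1$ is diagonal on $\cD$ and counts the pairs of electrons that share a site.
\item $T:\cS\to\cD$ is the sum, over ordered edges $(i,j)$, of the moves taking the electron at $j$ to $i$, with amplitude $\ip{\vf_i}{v_i\vf_j}$.
\end{itemize}
By relabeling symmetry, $m(E)=\ip{w_\sigma}{M(E)w_\sigma}$ is the same for all $\sigma\in\cS$.

\begin{lem}
If $E=Ne+o(\ep)$, then
\begin{align}
M_{\cD\cD}&=\ep U\,(\mathcal N+o(1)),\label{DD}\\
M_{\cD\cS}&=T+o(t+\ep\sqrt K),\label{DS}\\
M_{\cS\cS}&=m(E)+\ep K\sum_{\langle ij\rangle}\cP_{ij}+o(\ep K).\label{SS}
\end{align}
\end{lem}

\begin{proof}
The operator $\Pi(H_0-Ne)\Pi$ is $O(\eta)$. It connects only assignments that differ in at most one electron, so it has no off-diagonal entries within $\cS$. Its $\cD\cS$ block is $T+o(t)$, by Lemma \ref{band} and because $t(\ell)=o(t)$ for sites that are not neighbors.

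The diagonal entries of $\Pi W\Pi$ are $U\mathcal N+o(1)$ on $\cD$ and $o(1)$ on $\cS$. Its off-diagonal entries are $o(\sqrt K)$. Between two distinct bijections the entry vanishes unless they differ by a transposition $(ij)$, and then it equals $\|\rho_{ij}\|_C^2$. Proposition \ref{prop-W} evaluates this.

Finally, $\ep^2B(E)$ is $O(\ep^2)$ in \eqref{DD}. It is negligible in \eqref{DS} and \eqref{SS} by \eqref{small}.
\end{proof}

\subsection{Step 3: The spin Hamiltonian}

We have $m(Ne)=o(\ep)$ and $m'(E)=-1+O(\ep^2)$. Thus $m$ has a zero $E_0=Ne+o(\ep)$. Take $E=E_0+y$ with $|y|\le C'\cJ$, where $C'$ is any fixed constant. Then $m(E)=-y+o(\cJ)$.

The block \eqref{DD} is positive definite, so we may eliminate it without changing the count of negative eigenvalues. On $\operatorname{Ran}T$ we have $\mathcal N=1$, and $(t+\ep\sqrt K)^2/\ep\le2\cJ$. The second Schur complement is therefore
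\begin{equation}\label{eff}
-y+\ep K\sum_{\langle ij\rangle}\cP_{ij}-\frac{T^*T}{\ep U}+o(\cJ).
\end{equation}
An assignment with two electrons at $i$ and none at $j$ is reached from exactly two bijections. They differ by $\cP_{ij}$ and have the same amplitude. Summing over both orientations of each edge gives
\[
T^*T=2t^2\sum_{\langle ij\rangle}(1+\cP_{ij}).
\]

Slater determinants identify the antisymmetric part of $\cS\otimes(\CC^2)^{\otimes N}$ with $\bigotimes_{j\in\Lambda}\CC^2$. There $\cP_{ij}$ is minus the interchange of two spins, so $1+\cP_{ij}=-2(\mathbf S_i\cdot\mathbf S_j-\frac14)$. Let $n_e$ be the number of edges and set $E_\star=E_0-n_e\ep K$. Then \eqref{eff} becomes
\[
H_{\rm spin}-(E-E_\star)+o(\cJ).
\]
Hence, for each total spin, the number of eigenvalues of $H$ below $E$ lies between the numbers of eigenvalues of $H_{\rm spin}$ below $E-E_\star\mp o(\cJ)$. Since $\|H_{\rm spin}\|=O(\cJ)$, taking $C'$ large proves Theorem \ref{thm-heis}.\qed

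\subsection{Proof of Theorem \ref{thm-spin}}

Theorem \ref{thm-coef} gives $J=2\ep K\big[(1+o(1))\ep_c^2/\ep^2-1\big]$. Thus $J\le-c_\delta\cJ$ in case (a), and $J\ge c_\delta\cJ$ in case (b), with $c_\delta>0$.

For $J<0$, the ground states of \eqref{heis} are the vectors invariant under the interchange of spins along every edge. By connectedness they form the multiplet of spin $N/2$. For $J>0$ on a connected bipartite graph, the Lieb--Mattis theorem \cite{LM2} says that the ground states form a single multiplet of spin $|N_1-N_2|/2$. In both cases the gap above the multiplet is $|J|$ times a positive constant depending on $\Lambda$. This exceeds the error in Theorem \ref{thm-heis}.\qed

\section{The hopping and exchange coefficients}\label{s-coef}

\subsection{Asymptotics of $t(\ell)$}

By magnetic translation and rotation, we may take $z_i=0$ and $z_j=(\ell,0)$. Insert \eqref{out} for $\vf_j$ and use polar coordinates. A complex shift of the angle, as in \cite[Section 5]{FSW}, gives
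\[
\int_0^{2\pi}e^{\frac{\ell r}2\left(i\sin\theta+(1+2s)\cos\theta\right)}d\theta=2\pi I_0\big(\ell r\sqrt{s(1+s)}\big).
\]
The oscillation has disappeared, and
\[
t(\ell)=c_0\int_{\RR^2}|v|\vf\int_0^\infty e^{-(1+2s)(r^2+\ell^2)/4}I_0\big(\ell r\sqrt{s(1+s)}\big)\frac{s^{\alpha-1}\,ds}{(1+s)^\alpha}\,dx .
\]
Substitute $s=2q/\ell^2$. The bound $I_0(y)\le e^y$ justifies dominated convergence. Also
\[
\int_0^\infty e^{-q}q^{\alpha-1}I_0(r\sqrt{2q})\,dq=\Gamma(\alpha)\,{}_1F_1(\alpha;1;r^2/2).
\]
Therefore
\[
t(\ell)\sim\vf(\ell)\int|v|\vf u\,dx,\qquad u=e^{-r^2/4}\,{}_1F_1(\alpha;1;r^2/2).
\]
The function $u$ solves $(h_L-e)u=0$, with $u(0)=1$. By Green's formula, the last integral equals $2\pi r(\vf u'-u\vf')$ at any $r>a$. Extend $\vf$ from $r>a$ to all $r>0$ by \eqref{out}. This Wronskian is then constant on $(0,\infty)$. The extension satisfies $r\vf'\to-2c_0$ as $r\to0$, so the constant is $4\pi c_0$.

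\subsection{Asymptotics of $K(\ell)$}

Center the coordinates at the midpoint of $z_i$ and $z_j$, and put $p=(z_j-z_i)/2$. Up to a constant phase,
\[
\overline{\vf_i}\vf_j=\vf(\ell/2)^2e^{ik_0\cdot x}g_\ell(x),\qquad
g_\ell(x)=e^{-|x|^2/2}\,\frac{\psi(|x-p|)\psi(|x+p|)}{\psi(\ell/2)^2},
\]
where $|k_0|=\ell/2$ and $\psi=e^{r^2/4}\vf$ is bounded on $[0,\infty)$.

Let $\tilde g_\ell(x)=\vartheta(x/\ell)g_\ell(x)$, where $\vartheta$ is smooth, equal to $1$ for $|x|\le1/8$, and zero for $|x|\ge1/4$. By \eqref{tail}, $\tilde g_\ell\to e^{-|x|^2/2}$ in the Schwartz space. Moreover $\|g_\ell-\tilde g_\ell\|_{L^{4/3}}=O(e^{-c\ell^2})$. Hence
\[
K(\ell)\sim\frac{\vf(\ell/2)^4}{2\pi}\int\frac{|\widehat{\tilde g_\ell}(k-k_0)|^2}{|k|}\,dk
\sim\frac{\vf(\ell/2)^4}{2\pi}\cdot\frac2\ell\cdot4\pi^3 .
\]
This is the second formula of Theorem \ref{thm-coef}. The last assertion of that theorem follows by inserting \eqref{tail}.\qed

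\subsection{Proof of Proposition \ref{prop-W}}

We have $\|\rho_{ij}-\overline{\vf_i}\vf_j\|_C=O(\eta)=o(\sqrt K)$. The first assertion thus follows from Theorem \ref{thm-coef}.

The preceding calculation also shows that the frequencies $|k|\le\ell/4$ contribute $o(K(\ell))$ to $\|\overline{\vf_i}\vf_j\|_C^2$. The frequencies $|k|>\ell/4$ contribute $o(1)$ to $\||\vf_l|^2\|_C^2=U$. Applying the Cauchy--Schwarz inequality on each of the two regions gives
\[
(\rho_{ij},\rho_{ll})_C=o(\sqrt K)\qquad(i\ne j,\ l\in\Lambda).
\]
The term $|x_n-x_{n'}|^{-1}$ contributes to $\ip{w_\tau}{Ww_\sigma}$ only if $\sigma$ and $\tau$ agree on all other electrons. Its contribution is then $(\rho_{\sigma(n)\tau(n)},\rho_{\tau(n')\sigma(n')})_C$. This is $o(\sqrt K)$ if one electron moves, and $O(K)$ if both move.\qed

\section{Gaussian decay by imaginary rotation}\label{s-rot}

Fix $\sigma\in\cS$. Put $\xi_n=x_n-z_{\sigma(n)}$ and $r=|\xi|$, the norm in $\RR^{2N}$. Set
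\[
R=d/\sqrt2,\qquad R'=R-1/d .
\]
In the ball $r<R$ no two electrons collide, and no electron reaches a well other than its own. Define
\[
H_\sigma=\sum_n\big[(P_n-Ax_n)^2+v(\xi_n)\big],\qquad W_\sigma=W\,1_{r<R'},\qquad G_\sigma=Q_\sigma(H_\sigma-E)^{-1}Q_\sigma,
\]
where $Q_\sigma=1-|\vf_\sigma\rangle\langle\vf_\sigma|$ and the inverse is taken on $\operatorname{Ran}Q_\sigma$. For $|E-Ne|\le\gamma/2$ we have $\|G_\sigma\|\le1/\gamma$.

After magnetic translations, $H_\sigma$ commutes with the simultaneous rotation of all the $\xi_n$. Let $L$ be the generator of this rotation. Its spectrum is $\mathbb Z$ and it commutes with $r$. With $m_+=\max(m,0)$, define
\begin{equation}\label{F}
F(r,m)=\min\Big\{\frac{r^2}4+m_+\log_+\frac{R'}r,\ \frac{R'^2}4\Big\},
\end{equation}
and write $F$ for the bounded operator $F(r,L)$. Apart from the truncations,
\[
e^F=e^{r^2/4}(R'/r)^L .
\]
This is a Gaussian weight combined with a rotation through the imaginary angle $i\log(R'/r)$.

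The estimate below uses Agmon's method \cite{Agm}. That angular analyticity leads to Gaussian decay of one-electron magnetic eigenfunctions was found by Erd\H os \cite{Erd} and Nakamura \cite{Nak}. Here we need the exact Gaussian rate up to the first collision, with only a polynomial loss.

\begin{prop}\label{prop-rot}
Uniformly for $|E-Ne|\le\gamma/2$,
\[
\|e^F\vf_\sigma\|+\|e^FW_\sigma e^{-F}\|+\|e^FG_\sigma e^{-F}\|=O_*(1).
\]
\end{prop}

\begin{proof}
\emph{The ground state.} We have $L\vf_\sigma=0$ and $|\vf_\sigma|\le Ce^{-r^2/4}$, while $F(r,0)=\min(r,R')^2/4$. This gives the first bound. Since $F\ge0$, it also gives $\|e^FQ_\sigma e^{-F}\|=O_*(1)$.

\emph{The interaction.} Each term of $W$ has the form $|D+y|^{-1}$, with $|D|\ge d$ and $y=\xi_n-\xi_{n'}$. In particular $|y|\le\sqrt2\,r$. For $r<R'$, expand it in Legendre polynomials. The $k$th term is bounded by $d^{-1}(r/R)^k$. As a function of the rotation angle, it is a trigonometric polynomial of degree at most $k$.

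Let $W^{(j)}$ be the $j$th Fourier component of $W_\sigma$ in that angle. Since $1-R'/R=\sqrt2/d^2$, we obtain
\[
|W^{(j)}|\le Cd\,(r/R)^{|j|}\,1_{r<R'} .
\]
Multiplication by $W^{(j)}$ shifts $L$ by $j$, and
\[
|F(r,m+j)-F(r,m)|\le|j|\log(R'/r)\qquad(r<R').
\]
Therefore $\|e^FW^{(j)}e^{-F}\|\le Cd\,(R'/R)^{|j|}$. The sum over $j$ is $O(d^3)$.

\emph{The resolvent.} It suffices to work in a sector $L=m$, with constants independent of $m$. The component of $P-A\xi$ along the unit tangent of the rotation is $L/r-r/2$. So in this sector
\begin{equation}\label{form}
H_\sigma-E\ge p(r)^2-C_1+1,\qquad p(r)=\Big|\frac r2-\frac{m_+}r\Big|,
\end{equation}
for a constant $C_1\ge1$.

Let $r_m=\sqrt{2m_+}$. The function $p$ vanishes at $r_m$, is monotone on each side of it, and satisfies $p\ge|r-r_m|/2$. The function $F(\cdot,m)$ is minimal at $r_m$, is monotone on each side of it, and is constant for $r\ge R'$. Almost everywhere, $|\partial_rF|$ equals $p$ or $0$. Define the bounded Lipschitz function
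\[
g(r)=\Big|\int_{r_m}^r\big((\partial_rF)^2-C_1\big)_+^{1/2}\,dr'\Big| .
\]
Then $g'^2\le(p^2-C_1)_+$, and $g=0$ where $p^2\le C_1$. Furthermore,
\begin{equation}\label{gF}
0\le F(r,m)-F(r_m,m)-g(r)\le\int_0^{R'}\min\Big\{\sqrt{C_1},\frac{2C_1}{|r'-r_m|}\Big\}dr'\le C\log d .
\end{equation}

Let $f\in\operatorname{Ran}Q_\sigma$ lie in the sector, and put $u=G_\sigma f$. Agmon's identity and \eqref{form} give
\[
\operatorname{Re}\ip{e^gu}{e^gf}=\ip{e^gu}{(H_\sigma-E-g'^2)e^gu}\ge\|e^gu\|^2-C_1\|u\|^2 .
\]
Since $\|u\|\le\|f\|/\gamma$ and $g\ge0$, we conclude that $\|e^gu\|\le C\|e^gf\|$. By \eqref{gF}, replacing $g$ by $F(\cdot,m)$ costs only a power of $d$. Together with the bound on $e^FQ_\sigma e^{-F}$, this completes the proof.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-B}}\label{s-app}

Put $f_\tau=Ww_\tau$, which is bounded in $\fh_{-1}$. We must estimate $\ip{f_\tau}{\cG f_\sigma}$. We approximate $\cG f_\sigma$ by a function supported in the collision-free ball around the configuration $\sigma$. The use of such localized functions follows Herring \cite{Her}.

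\subsection{A localized approximation}

Fix $\sigma\in\cS$. By Proposition \ref{prop-rot}, we can choose $C_0$ so that $\ep\|e^FG_\sigma W_\sigma e^{-F}\|\le1/2$ for $\ep\le d^{-C_0}$. The Neumann series then solves
\[
X=G_\sigma W_\sigma(\vf_\sigma-\ep X),\qquad\|e^FX\|=O_*(1).
\]
The solution is orthogonal to $\vf_\sigma$ and satisfies
\[
(H_\sigma+\ep W_\sigma-E)X=W_\sigma\vf_\sigma-\mu\vf_\sigma,\qquad\mu=\ip{\vf_\sigma}{W_\sigma(\vf_\sigma-\ep X)}=O_*(1).
\]
Since $F(r,m)\ge r^2/4$ for $r<R'$,
\begin{equation}\label{Xdec}
\|1_{r<R'}e^{r^2/4}X\|=O_*(1).
\end{equation}

Choose a smooth cutoff $\chi(r)$, equal to $1$ for $r\le R'-2/d$ and to $0$ for $r\ge R'-1/d$, whose first two derivatives are $O_*(1)$. Set $Y_\sigma=\chi X$. On the support of $\chi$, the operator $H$ coincides with $H_\sigma+\ep W_\sigma$. Hence
\[
(H-E)Y_\sigma=W\chi\vf_\sigma-\mu\chi\vf_\sigma+[H_\sigma,\chi]X .
\]
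An integration by parts bounds the commutator in $\fh_{-1}$ by $O_*(1)\|X\|_{L^2(\operatorname{supp}\nabla\chi)}$. This is $O_*(\zeta)$ by \eqref{Xdec}, because $R^2/4=d^2/8$. Also $\chi\vf_\sigma=w_\sigma+O_*(\zeta)$ in $\fh_1$. Thus
\begin{equation}\label{Yeq}
(H-E)Y_\sigma=f_\sigma-\mu w_\sigma+O_*(\zeta)\quad\text{in }\fh_{-1}.
\end{equation}

\subsection{Overlaps with the orbital subspace}

For $i\ne j$, the Gaussian bound on $\vf$ and Lemma \ref{band} give
\[
\|e^{-|x-z_i|^2/4}w_j\|\le C\zeta .
\]
The weight $e^{-r^2/4}$ is a product over the electrons. So if $\tau$ differs from $\sigma$ in $k$ electrons, then $\|e^{-r^2/4}w_\tau\|\le C\zeta^k$. We have $W=O_*(1)$ on the support of $Y_\sigma$, and \eqref{Xdec} gives
\begin{equation}\label{ov}
|\ip{w_\tau}{Y_\sigma}|+|\ip{f_\tau}{Y_\sigma}|=O_*(\zeta^k).
\end{equation}
Moreover $\ip{w_\sigma}{Y_\sigma}=O_*(\zeta)$, since $X\perp\vf_\sigma$. Therefore $\Pi Y_\sigma=O_*(\zeta)$ in $\fh_1$.

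Put $Z_\sigma=QY_\sigma$. By \eqref{Yeq},
\begin{equation}\label{Z}
\beta_\sigma:=Qf_\sigma-Q(H-E)Z_\sigma=O_*(\zeta)\ \text{ in }\fh_{-1},\qquad\cG f_\sigma=Z_\sigma+\cG\beta_\sigma .
\end{equation}
For $\tau\ne\sigma$ it follows that
\[
\ip{f_\tau}{\cG f_\sigma}=\ip{f_\tau}{Y_\sigma}+O_*(\zeta)=O_*(\zeta).
\]
This is the first bound of the proposition.

\subsection{Two bijective assignments}

Let $\sigma,\tau\in\cS$ be distinct. They differ in $k\ge2$ electrons. Applying \eqref{Z} to both gives
\begin{equation}\label{stat}
\ip{f_\tau}{\cG f_\sigma}=\ip{f_\tau}{Z_\sigma}+\ip{Z_\tau}{f_\sigma}-\ip{Z_\tau}{(H-E)Z_\sigma}+\ip{\cG\beta_\tau}{\beta_\sigma}.
\end{equation}
The last term is $O_*(\zeta^2)$.

For the first term, note that
\begin{equation}\label{Pi}
\ip{f_\tau}{\Pi Y_\sigma}=\sum_\nu\ip{w_\tau}{Ww_\nu}\ip{w_\nu}{Y_\sigma}=O_*(\zeta^2).
\end{equation}
Indeed, for $\nu=\tau$ the first factor is bounded and the second is $O_*(\zeta^2)$ by \eqref{ov}. For $\nu\ne\tau$ both factors are $O_*(\zeta)$, the first by Proposition \ref{prop-W}. Combining \eqref{ov} and \eqref{Pi} shows that $\ip{f_\tau}{Z_\sigma}=O_*(\zeta^2)$. The second term of \eqref{stat} is treated symmetrically.

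For the third term, write $Z=Y-\Pi Y$ on both sides. The functions $Y_\sigma$ and $Y_\tau$ are supported in balls of radius $R'$ whose centers are at least $\sqrt2\,d=2R$ apart. Hence $\ip{Y_\tau}{(H-E)Y_\sigma}=0$. The term containing both $\Pi Y_\tau$ and $\Pi Y_\sigma$ is $O_*(\zeta^2)$. Finally, \eqref{Yeq}, \eqref{ov} and \eqref{Pi} give
\[
\ip{\Pi Y_\tau}{(H-E)Y_\sigma}=\ip{\Pi Y_\tau}{f_\sigma}-\mu\ip{Y_\tau}{w_\sigma}+O_*(\zeta^2)=O_*(\zeta^2),
\]
and the same holds with $\sigma$ and $\tau$ interchanged. Every term of \eqref{stat} is thus $O_*(\zeta^2)$.\qed

\begin{thebibliography}{99}\small
\bibitem{Agm} Agmon, S.: \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press (1982).
\bibitem{And} Anderson, P. W.: New approach to the theory of superexchange interactions. Phys. Rev. \textbf{115}, 2 (1959).
\bibitem{AHS} Avron, J., Herbst, I., Simon, B.: Schr\"odinger operators with magnetic fields III. Commun. Math. Phys. \textbf{79}, 529 (1981).
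\bibitem{BFG} Buck, K., Fefferman, C. L., G\'omez-Serrano, J., Hayat, A., Shapiro, J., Weinstein, M. I.: Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. arXiv:2609.21078.
\bibitem{BLD} Burkard, G., Loss, D., DiVincenzo, D. P.: Coupled quantum dots as quantum gates. Phys. Rev. B \textbf{59}, 2070 (1999).
\bibitem{Erd} Erd\H os, L.: Gaussian decay of the magnetic eigenfunctions. Geom. Funct. Anal. \textbf{6}, 231 (1996).
\bibitem{FKSW} Fefferman, C. L., Kwon, S.-Y., Shapiro, J., Weinstein, M. I.: Average lower bound on magnetic double-well tunneling with asymptotically large well separation. arXiv:2610.26637.
\bibitem{FSW} Fefferman, C. L., Shapiro, J., Weinstein, M. I.: Lower bound on quantum tunneling for strong magnetic fields. SIAM J. Math. Anal. \textbf{54}, 1105 (2022).
\bibitem{GS} Grosse, H., Stubbe, J.: Splitting of Landau levels in the presence of external potentials. Lett. Math. Phys. \textbf{34}, 59 (1995).
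\bibitem{Hei} Heisenberg, W.: Zur Theorie des Ferromagnetismus. Z. Phys. \textbf{49}, 619 (1928).
\bibitem{HK} Helffer, B., Kachmar, A.: Quantum tunneling in deep potential wells and strong magnetic field revisited. Pure Appl. Anal. \textbf{6}, 319 (2024).
\bibitem{Her} Herring, C.: Critique of the Heitler--London method of calculating spin couplings at large distances. Rev. Mod. Phys. \textbf{34}, 631 (1962).
\bibitem{HD} Hu, X., Das Sarma, S.: Hilbert-space structure of a solid-state quantum computer. Phys. Rev. A \textbf{61}, 062301 (2000).
\bibitem{LM1} Lieb, E., Mattis, D.: Theory of ferromagnetism and the ordering of electronic energy levels. Phys. Rev. \textbf{125}, 164 (1962).
\bibitem{LM2} Lieb, E., Mattis, D.: Ordering energy levels of interacting spin systems. J. Math. Phys. \textbf{3}, 749 (1962).
\bibitem{Mor} Morin, L.: Tunneling effect between radial electric wells in a homogeneous magnetic field. Lett. Math. Phys. \textbf{114}, 29 (2024).
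\bibitem{Nak} Nakamura, S.: Gaussian decay estimates for the eigenfunctions of magnetic Schr\"odinger operators. Commun. Partial Differ. Equ. \textbf{21}, 993 (1996).
\bibitem{SW} Shapiro, J., Weinstein, M. I.: Tight-binding reduction and topological equivalence in strong magnetic fields. Adv. Math. \textbf{403}, 108343 (2022).
\bibitem{Tas} Tasaki, H.: From Nagaoka's ferromagnetism to flat-band ferromagnetism and beyond. Prog. Theor. Phys. \textbf{99}, 489 (1998).
\bibitem{WMC} Wagner, M., Merkt, U., Chaplik, A. V.: Spin-singlet--spin-triplet oscillations in quantum dots. Phys. Rev. B \textbf{45}, 1951 (1992).
\end{thebibliography}

\end{document}
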